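\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Orbit closures for the wind-tree model]{Orbit closures for the wind-tree model: a short proof of the dimension bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tumarkin showed that orbit closures in the wind-tree model have Hausdorff dimension less than 2 when the underlying compact translation surface is periodic under the Teichm\"uller flow and one of the two classes defining the cover is unstable. We give a short proof that uses no interval exchanges, cohomological equations or symbolic coding. Iterating the pseudo-Anosov map on the universal cover produces a self-similar invariant function. Its level sets have gaps at one scale by minimality, and therefore at every scale.
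\end{abstract}

\maketitle

\section{Introduction}

In the periodic wind-tree model a particle travels in the plane and is reflected by identical obstacles. These are the $a\times b$ rectangles with sides parallel to the axes and centres in $\Z^2$, where $0<a,b<1$. The model goes back to P.~and T.~Ehrenfest \cite{Ehr}, and its periodic form to Hardy and Weber \cite{HW}.

Unfolding \cite{ZK} turns the billiard into a straight-line flow on an infinite translation surface $X_\infty(a,b)$. This is a $\Z^2$-cover of a compact surface $X(a,b)$, determined by two integer homology classes $\gamma_h$ and $\gamma_v$. Using this description, Delecroix, Hubert and Leli\`evre \cite{DHL} computed the diffusion rate, and Fr\k{a}czek and Ulcigrai \cite{FU} proved that in almost every direction the flow is not ergodic and has no dense orbit.

It is then natural to ask how small the orbit closures are. Tumarkin gave the following answer for self-similar directions, and our purpose is to prove it in a simpler way. We write $r_{\pi/2-\theta}$ for the rotation that makes the direction $\theta$ vertical.

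\begin{thm}[{\cite[Theorem 1.1]{Tum}}]\label{thm:main}
Let $a,b\in(0,1)$. Suppose that $r_{\pi/2-\theta}X(a,b)$ is periodic under the Teichm\"uller geodesic flow, and that $\gamma_h$ or $\gamma_v$ is unstable. Then there is $d<2$ such that every orbit of the wind-tree billiard in direction $\theta$ has closure of Hausdorff dimension at most $d$.
\end{thm}

\begin{rem}
Periodicity provides a pseudo-Anosov map $\Psi$ that contracts the direction of the flow, and a class $\gamma$ is \emph{unstable} if $\|\Psi_*^n\gamma\|$ grows exponentially (see Section~\ref{sec:background}). The theorem holds whether closures are taken in the table or in the phase space $X_\infty(a,b)$, and it includes orbits that end at a corner.
\end{rem}

The proof in \cite{Tum} passes to an interval exchange. It obtains a coboundary from a stable homology class as in \cite{FU,FH}, and a continuous transfer function from a theorem of Marmi, Moussa and Yoccoz \cite{MMY}. It then expands this function in the adic coding of the Rauzy--Veech towers in order to locate gaps in its level sets.

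We keep the stable class of \cite{FU,FH}. We also keep Tumarkin's plan of building an invariant function, and of finding gaps from two intervals on which it takes disjoint sets of values. The simplification comes from working on the universal cover, to which $\Psi$ always lifts. There the invariant function is a uniform limit
\[
h=\lim_{n\to\infty}\mu^{-n}f\circ\hat\Psi^n ,
\]
so it is continuous and satisfies $h\circ\hat\Psi=\mu h$. Because of this identity, a single rectangle on which $h$ is not constant yields gaps in all level sets, at all places and scales.

The limit is the classical construction of Franks \cite{Fra} and Shub \cite{Shu}, which Fathi \cite{Fat} applied to pseudo-Anosov maps. Boyland \cite{Boy} studied these functions in detail, including their constancy on stable leaves, and used the same scaling identity to prove nowhere differentiability. Bufetov's finitely additive measures \cite{Buf} are closely related. We prove the little that we need about $h$. Apart from the description of $X_\infty(a,b)$ as a cover, the only result we quote is the minimality of directions without saddle connections.

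Section~\ref{sec:background} recalls this result. In Section~\ref{sec:covers} we write down the stable class, and in Section~\ref{sec:invariant} we construct $h$. Section~\ref{sec:hdim} bounds the dimension of its level sets and proves Theorem~\ref{thm:main}. Appendix~\ref{sec:general}, which is not needed for that theorem, adapts the argument to the more general covers of \cite{FH,Tum}.

\section{Background on translation surfaces}\label{sec:background}

Let $M$ be a compact connected translation surface of genus at least 2, with its flat metric and its finite set $\Sigma$ of singular points. \emph{Segments} and \emph{rectangles} are always closed, non-degenerate and free of singular points, and rectangles have horizontal and vertical sides. The length of a segment $J$ is $|J|$.

\subsection{Teichm\"uller flow}
We assume throughout that $M$ is periodic under the Teichm\"uller flow. This means that there is an affine homeomorphism $\Psi:M\to M$ with
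\[
D\Psi=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad \lambda>1.
\]
It preserves $\Sigma$ and the intersection form $\langle\cdot,\cdot\rangle$ on $H_1(M,\R)$. The Kontsevich--Zorich cocycle over one period is $\Psi_*$, so the unstable classes are those whose $\Psi_*$-iterates grow exponentially. We are free to replace $\Psi$ by a positive power.

\subsection{Minimality}
We use the following classical theorem (\cite{ZK}; see \cite[Theorem 1.8]{MT}): \emph{if $M$ has no horizontal saddle connection, then every forward or backward horizontal half-orbit that does not run into $\Sigma$ is dense.} We need it in its usual uniform form.

\begin{lemma}\label{lem:minimal}
For every non-empty open set $U\subset M$ there is $L_0$ such that every horizontal segment of length $L_0$ meets $U$.
\end{lemma}

\begin{proof}
There is no horizontal saddle connection, since $\Psi^{-n}$ would shrink it to arbitrarily short ones. So every regular point has a dense horizontal half-orbit and reaches $U$ at some positive or negative time. The same time works for nearby points.

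Let $Q$ be the compact set of points at distance at least $r$ from $\Sigma$, with $r>0$ so small that every horizontal segment of length $2r$ meets $Q$. By compactness there is $t_0$ such that each point of $Q$ reaches $U$ at a time in $[-t_0,t_0]$. Take $L_0=2t_0+2r$.
\end{proof}

\section{Covers}\label{sec:covers}

Let $\hat M$ be the universal cover of $M$, with the lifted translation structure, and fix a lift $\hat\Psi$ of $\Psi$. We regard elements $\sigma\in\pi_1(M)$ as deck transformations of $\hat M$, and use the same letter for their homology classes. Then $\hat\Psi\sigma\hat\Psi^{-1}$ is a deck transformation with homology class $\Psi_*\sigma$.

The cover of $M$ defined by classes $\gamma_1,\dots,\gamma_m\in H_1(M,\Z)$ is $\hat M/G$, where
\[
G=\{\sigma\in\pi_1(M):\langle\gamma_i,\sigma\rangle=0\text{ for all }i\}.
\]

\subsection{The wind-tree model}
From now on $X$ and $X_\infty$ denote $X(a,b)$ and $X_\infty(a,b)$, rotated so that the flow is vertical. We recall their description from \cite[\S\S3.1--3.2]{DHL}.

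The surface $X_\infty$ consists of four copies of the table, glued along the obstacles. It is the cover $\hat X/G$ defined by $\gamma_h$ and $\gamma_v$, which record horizontal and vertical displacement in the table. The surface $X$ has genus 5. The two reflections of the table induce commuting translation automorphisms $\tau_h,\tau_v$ of $X$, which generate a freely acting group $K\cong(\Z/2\Z)^2$. On homology, $\tau_h$ negates $\gamma_h$ and fixes $\gamma_v$, while $\tau_v$ negates $\gamma_v$ and fixes $\gamma_h$.

\begin{lemma}\label{lem:class}
Assume the hypotheses of Theorem~\ref{thm:main}. After replacing $\Psi$ by a power, there are a non-zero $\xi\in H_1(X,\R)$ and a real $\mu$ with $|\mu|>1$ such that
\[
\Psi_*\xi=\mu^{-1}\xi\qquad\text{and}\qquad\langle\xi,\sigma\rangle\in\Z\quad\text{for all }\sigma\in G.
\]
\end{lemma}

\begin{proof}
By symmetry, assume that $\gamma=\gamma_h$ is unstable. It lies in
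\[
V=\{\eta\in H_1(X,\R):(\tau_h)_*\eta=-\eta,\ (\tau_v)_*\eta=\eta\}.
\]
The quotients $X/\langle\tau_v\rangle$ and $X/K$ have genus 3 and 2, so $\dim V=6-4=2$.

Conjugation by $\Psi$ permutes the finitely many translation automorphisms of $X$. Passing to a power, we may assume that $\Psi$ commutes with $K$. Then $\Psi_*$ is an automorphism of the lattice $V\cap H_1(X,\Z)$ in $V$, and after squaring $\Psi$ it has determinant 1 on $V$. Since $\gamma$ is unstable, the eigenvalues on $V$ are $\mu$ and $\mu^{-1}$ with $|\mu|>1$. They have different moduli, so they are real. Set
\[
\xi=\Psi_*\gamma-\mu\gamma .
\]
By Cayley--Hamilton, $\Psi_*\xi=\mu^{-1}\xi$. If $\xi$ were zero, the non-zero integer classes $\Psi_*^{-n}\gamma=\mu^{-n}\gamma$ would tend to zero, which is impossible. Finally, for $\sigma\in G$ we have $\langle\xi,\sigma\rangle=\langle\Psi_*\gamma,\sigma\rangle\in\Z$.
\end{proof}

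\section{Construction of the invariant function}\label{sec:invariant}

\begin{thm}\label{thm:invariant}
Let $\xi\in H_1(M,\R)$ be non-zero, with $\Psi_*\xi=\mu^{-1}\xi$ and $|\mu|>1$. There is a non-constant continuous function $h:\hat M\to\R$ such that
\begin{enumerate}
\item[(a)] $h\circ\sigma=h+\langle\xi,\sigma\rangle$ for all $\sigma\in\pi_1(M)$;
\item[(b)] $h\circ\hat\Psi=\mu h$;
\item[(c)] $h$ is constant on vertical segments.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a smooth closed 1-form on $M$ with periods $\langle\xi,\cdot\rangle$, and let $f$ be a primitive of its lift to $\hat M$. Then $f$ satisfies (a), and it is uniformly continuous because $M$ is compact. Put
\[
f_n=\mu^{-n}f\circ\hat\Psi^n .
\]
Since $\langle\xi,\Psi_*^n\sigma\rangle=\langle\Psi_*^{-n}\xi,\sigma\rangle=\mu^n\langle\xi,\sigma\rangle$, every $f_n$ satisfies (a). In particular $f_1-f_0$ descends to $M$, so it is bounded. As
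\[
\sup|f_{n+1}-f_n|=|\mu|^{-n}\sup|f_1-f_0|,
\]
the $f_n$ converge uniformly to a continuous function $h$ satisfying (a). It is not constant, because $\langle\xi,\cdot\rangle\neq0$. Property (b) follows from $f_n\circ\hat\Psi=\mu f_{n+1}$. If $x$ and $y$ lie on a vertical segment, the distance between $\hat\Psi^nx$ and $\hat\Psi^ny$ tends to zero. Hence $f_n(x)-f_n(y)\to0$, which gives (c).
\end{proof}

\section{Hausdorff dimension}\label{sec:hdim}

\subsection{Gaps in the level sets}
Let $h$ be the function of Theorem~\ref{thm:invariant}.

\begin{lemma}\label{lem:gaps}
There is $\varepsilon\in(0,1)$ such that, for every $z\in\R$, every horizontal segment $J\subset\hat M$ contains a segment of length at least $\varepsilon|J|$ that misses $h^{-1}(z)$.
\end{lemma}

\begin{proof}
The regular points of $\hat M$ form a connected dense set, so there is a rectangle $R\subset\hat M$ on which $h$ is not constant. By (c), $h|_R$ depends only on the horizontal coordinate. By continuity, $R$ contains two closed vertical strips, of full height and of some width $w>0$, whose images under $h$ are disjoint. By (a), the corresponding strips in each translate $\sigma R$ also have disjoint images. Thus, whatever $z$ is, one of the two strips of $\sigma R$ misses $h^{-1}(z)$.

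Let $L_0$ be given by Lemma~\ref{lem:minimal} for the projection of the interior of $R$, and put $L=L_0+2\,\mathrm{width}(R)$. If a horizontal segment in $\hat M$ has length at least $L$, its middle part of length $L_0$ meets some $\sigma R$, so the segment crosses $\sigma R$ from side to side. We have shown:
\begin{itemize}
\item[$(*)$] for every $z$, every horizontal segment of length at least $L$ contains a segment of length $w$ that misses $h^{-1}(z)$.
\end{itemize}

Now let $J$ be arbitrary, and choose $n\in\Z$ with $L\le\lambda^n|J|<\lambda L$. By $(*)$, the segment $\hat\Psi^nJ$ contains a segment of length $w$ on which $h\ne\mu^nz$. By (b), its preimage in $J$ misses $h^{-1}(z)$. This preimage has length $w\lambda^{-n}>w|J|/(\lambda L)$, so we may take $\varepsilon=w/(\lambda L)$.
\end{proof}

\subsection{The dimension of the level sets}
It remains to apply the standard counting argument for porous sets.

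\begin{thm}\label{thm:hdim}
There is $d<2$ such that $\dim_H h^{-1}(z)\le d$ for every $z\in\R$.
\end{thm}

\begin{proof}
Fix an integer $N\ge2/\varepsilon$. If a horizontal segment is cut into $N$ equal parts, the gap given by Lemma~\ref{lem:gaps} contains one of them. So at most $N-1$ of the parts meet $h^{-1}(z)$.

Let $S\subset\hat M$ be a square of side $s$. By induction on $k$, the points of $h^{-1}(z)$ on the base of $S$ are covered by $(N-1)^k$ segments of length $sN^{-k}$. By (c), the set $S\cap h^{-1}(z)$ is then covered by $N^k(N-1)^k$ squares of side $sN^{-k}$. Its Hausdorff dimension is therefore at most
\[
d=1+\frac{\log(N-1)}{\log N}<2 .
\]
Countably many squares cover all of $\hat M$ except its countably many singular points, and the theorem follows.
\end{proof}

\subsection{Application to the wind-tree model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:invariant} to $M=X$ and the class $\xi$ of Lemma~\ref{lem:class}. By (a), elements of $G$ change $h$ by integers, so $h$ induces a continuous function
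\[
\bar h:X_\infty=\hat X/G\longrightarrow\R/\Z .
\]
By (c), $\bar h$ is constant on every orbit of the flow, and hence on every orbit closure. A level set of $\bar h$ is the projection of a countable union $\bigcup_{k\in\Z}h^{-1}(z+k)$. The projection is 1-Lipschitz, so by Theorem~\ref{thm:hdim} every orbit closure in $X_\infty$ has dimension at most $d$.

Finally, the map that folds the four sheets of $X_\infty$ onto the table is closed and 1-Lipschitz. It sends orbit closures onto the closures of billiard trajectories, which therefore also have dimension at most $d$.
\end{proof}

\appendix
\section{Covers of higher rank}\label{sec:general}

In \cite[Corollary 5.7]{Tum} the dimension bound is also stated for the covers studied in \cite{FH}. There $\Psi_*$ may have no real stable eigenvector in the relevant subspace. The argument above still applies if one treats all stable classes at once.

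\begin{prop}
Let $V\subset H_1(M,\R)$ be a $\Psi_*$-invariant subspace spanned by integer classes, and suppose that $E=\{\xi\in V:\Psi_*^n\xi\to0\}$ is non-zero. Let $\gamma_1,\dots,\gamma_m\in V$ be linearly independent integer classes, with $m=\dim V-\dim E$. Then every vertical orbit closure in the cover $\hat M/G$ that they define has Hausdorff dimension less than 2.
\end{prop}

\begin{proof}
Let $\Gamma$ be the real span of the $\gamma_i$. If $E\cap\Gamma\ne0$, choose a non-zero $\xi_0$ in this intersection. Otherwise $V=E\oplus\Gamma$, and we let $\xi_0$ be the $E$-component of an integer class in $V\setminus\Gamma$. In both cases $\xi_0\in E\setminus\{0\}$ and $\langle\xi_0,\sigma\rangle\in\Z$ for all $\sigma\in G$.

Choose primitives $f_\xi$ as in Theorem~\ref{thm:invariant}, depending linearly on $\xi\in E$. The function $f_{\Psi_*\xi}\circ\hat\Psi-f_\xi$ descends to $M$ and is linear in $\xi$, so it is bounded by $C\|\xi\|$ for some constant $C$. Since $\Psi_*^n$ decays exponentially on $E$, the limit
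\[
h_\xi=\lim_{n\to\infty}f_{\Psi_*^n\xi}\circ\hat\Psi^n
\]
is uniform. It is linear in $\xi$ and satisfies (a) and (c) as before. In place of (b) it satisfies $h_{\Psi_*\xi}\circ\hat\Psi=h_\xi$.

The proof of $(*)$ used only (a) and (c), so $(*)$ holds for $h_\xi$ whenever $\xi\ne0$. The two strips chosen for $\xi$ also work for all nearby classes and for their non-zero multiples. By compactness of the unit sphere of $E$, one pair $L,w$ serves all $\xi\neq0$. Applying $(*)$ to the function $h_{\Psi_*^n\xi_0}$, the segment $\hat\Psi^nJ$ and the level $z$ proves Lemma~\ref{lem:gaps} for $h_{\xi_0}$. Theorem~\ref{thm:hdim} and the passage to $\hat M/G$ are unchanged.
\end{proof}

\begin{thebibliography}{MMY}

\bibitem[Boy]{Boy} P.~Boyland, \emph{On eigen-structures for pseudoAnosov maps}, arXiv:1009.2932 (2010).

\bibitem[Buf]{Buf} A.~I.~Bufetov, \emph{Finitely-additive measures on the asymptotic foliations of a Markov compactum}, Mosc. Math. J. \textbf{14} (2014), 205--224.

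\bibitem[DHL]{DHL} V.~Delecroix, P.~Hubert and S.~Leli\`evre, \emph{Diffusion for the periodic wind-tree model}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 1085--1110; arXiv:1107.1810.

\bibitem[EE]{Ehr} P.~Ehrenfest and T.~Ehrenfest, \emph{Begriffliche Grundlagen der statistischen Auffassung in der Mechanik}, Encyklop\"adie der mathematischen Wissenschaften IV, Teubner, 1911.

\bibitem[Fat]{Fat} A.~Fathi, \emph{Some compact invariant sets for hyperbolic linear automorphisms of torii}, Ergodic Theory Dynam. Systems \textbf{8} (1988), 191--204.

\bibitem[FH]{FH} K.~Fr\k{a}czek and P.~Hubert, \emph{Recurrence and non-ergodicity in generalized wind-tree models}, Math. Nachr. \textbf{291} (2018), 1686--1711.

\bibitem[FU]{FU} K.~Fr\k{a}czek and C.~Ulcigrai, \emph{Non-ergodic $\Z$-periodic billiards and infinite translation surfaces}, Invent. Math. \textbf{197} (2014), 241--298.

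\bibitem[Fra]{Fra} J.~Franks, \emph{Anosov diffeomorphisms}, Global Analysis, Proc. Sympos. Pure Math. XIV, Amer. Math. Soc., 1970, 61--93.

\bibitem[HW]{HW} J.~Hardy and J.~Weber, \emph{Diffusion in a periodic wind-tree model}, J. Math. Phys. \textbf{21} (1980), 1802--1808.

\bibitem[MMY]{MMY} S.~Marmi, P.~Moussa and J.-C.~Yoccoz, \emph{The cohomological equation for Roth-type interval exchange maps}, J. Amer. Math. Soc. \textbf{18} (2005), 823--872.

\bibitem[MT]{MT} H.~Masur and S.~Tabachnikov, \emph{Rational billiards and flat structures}, Handbook of Dynamical Systems, Vol.~1A, North-Holland, 2002, 1015--1089.

\bibitem[Shu]{Shu} M.~Shub, \emph{Alexander cocycles and dynamics}, Ast\'erisque \textbf{51} (1978), 395--413.

\bibitem[Tum]{Tum} Y.~Tumarkin, \emph{Invariant sets for the wind-tree model}, arXiv:2510.10760 (2025).

\bibitem[ZK]{ZK} A.~N.~Zemlyakov and A.~B.~Katok, \emph{Topological transitivity of billiards in polygons}, Mat. Zametki \textbf{18} (1975), 291--300.

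\end{thebibliography}

\end{document}
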